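\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
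\DeclareMathOperator{\hgt}{ht}

\title[Murphy's law for non-Archimedean skeletons]{Murphy's law for coverings of non-Archimedean skeletons: the case of large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finite connected simplicial complex is a homotopy retract of a covering space of the Berkovich space of a smooth projective variety. The base field may be any algebraically closed, non-trivially valued non-Archimedean field whose characteristic is large in terms of the dimension of the complex. We also construct smooth projective varieties whose Berkovich spaces are aspherical, with hyperbolic fundamental groups of arbitrarily large cohomological dimension. Both results rest on a realization theorem that holds in every positive characteristic. It identifies the homotopy type of an explicit Lang covering of a torus with that of a coset complex.
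\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A logarithmically smooth degeneration of a variety $X$ has a cone complex, which records how the components of the special fiber meet. By the work of Thuillier \cite{Thu} and Ulirsch \cite{Uli}, the tropicalization map to this complex is a deformation retraction of a non-Archimedean analytic space onto its skeleton. The link of the cone complex therefore has the homotopy type of the Berkovich space $X^{an}$, whichever degeneration is chosen.

This leaves open which homotopy types occur when $X$ is smooth and projective. The classical examples are of a very special kind: graphs, real tori, spheres, quotients of Euclidean buildings, and spaces obtained from these by products and finite quotients. It is also known that not every complex is the dual complex of a semistable degeneration \cite{Car}.

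In this article we show that, in large characteristic, the coverings of these spaces are arbitrarily complicated. Every finite connected complex, of any dimension, is a homotopy retract of such a covering (Theorem \ref{thm_murphy}). Borrowing a name from Vakil \cite{Vak}, we call this \emph{Murphy's law} for coverings of skeletons. We also show that negatively curved skeletons, familiar from Mumford curves, exist in every dimension (Theorem \ref{thm_hyperbolic}). Our varieties come from wildly ramified coverings of a torus, and we compute their homotopy types directly from the tropicalization map of that torus.

Section \ref{section_overview} contains the background and the precise statements. Section \ref{section_valuations} collects what we need about spaces of valuations. In Section \ref{section_Lang} we construct the varieties and prove the realization theorem. Section \ref{section_groups} constructs nilpotent groups whose coset complexes have no short cycles. Section \ref{section_proofs} combines the two constructions.

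\section{Overview and main results}\label{section_overview}

\subsection{Historical background: the homotopy type of a skeleton}

Throughout, $\K$ is an algebraically closed field of characteristic $p>0$ that is complete for a non-trivial absolute value. Its subfield $k=\overline{\F}_p$ is trivially valued. Varieties are quasi-projective and connected.

\subsubsection{} Berkovich \cite{Ber99} showed that a variety with a proper strictly semistable model retracts onto the dual complex of the special fiber. Thuillier \cite{Thu} proved the analogous result for toroidal embeddings over a trivially valued field. Ulirsch \cite[Theorems 1.1 and 1.2]{Uli} identified Thuillier's retraction with a functorial tropicalization map. Hrushovski and Loeser \cite{HL} showed that $X^{an}$ retracts onto a finite simplicial complex for every variety $X$ over $\K$, so the homotopy type of the skeleton is defined even when no good model is known. We refer to \cite{Pay} for a survey.

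\subsubsection{} For singular objects there are no restrictions: Koll\'ar \cite{Kol}, building on \cite{KK}, realized every finite complex as the dual complex of a projective simple normal crossing variety. Such a variety need not be smoothable. Indeed, Cartwright \cite{Car} proved that the dual complex of a strictly semistable degeneration of surfaces is never homeomorphic to a closed surface of negative Euler characteristic. The classical smooth examples with large topological fundamental group come from non-Archimedean uniformization, as in \cite{Mum} and \cite{Mus}.

\subsection{Murphy's law and hyperbolic skeletons}

Define integers
\begin{equation}\label{eq_constants}
c_0=0,\qquad c_h=(c_{h-1}+1)^7,\qquad p_0(n)=c_{2n+2}\ .
\end{equation}

\begin{theorem}\label{thm_murphy}
Let $n\geq 2$ and $p>p_0(n)$. For every finite connected simplicial complex $L$ of dimension at most $n$ there is a smooth projective variety $X$ over $\K$ such that
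\begin{enumerate}[(i)]
\item $X^{an}$ has the homotopy type of a finite complex of dimension $n$, and
\item $L$ is a homotopy retract of a connected covering space of $X^{an}$.
\end{enumerate}
If $n\leq 3$, we may choose $X$ of dimension $n$. For every $n$ there is a smooth affine variety of dimension $n$ with properties (i) and (ii).
\end{theorem}

In particular, $\pi_1(L)$ embeds into $\pi_1(X^{an})$, the universal cover of $L$ is a homotopy retract of that of $X^{an}$, and $\pi_j(L)$ is a direct summand of $\pi_j(X^{an})$ for all $j\geq 2$.

\begin{theorem}\label{thm_hyperbolic}
Let $n\geq 2$ and $p>p_0(n)$. There is a smooth projective variety $X$ over $\K$ such that $X^{an}$ is aspherical and $\pi_1(X^{an})$ is a Gromov hyperbolic group of cohomological dimension $n$. The assertions of Theorem \ref{thm_murphy} on the dimension of $X$ hold here as well.
\end{theorem}

For surfaces, resolution of singularities lets us restate this in terms of logarithmic schemes with constant coefficients.

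\begin{corollary}\label{cor_cone}
Let $p>p_0(2)$ and let $L$ be a finite connected complex of dimension at most two. There is a smooth threefold $\calX$ over $k$ with a projective morphism to a smooth curve such that
\begin{enumerate}[(i)]
\item the generic fiber is smooth and geometrically connected, and
\item some fiber is supported on a simple normal crossing divisor, and $L$ is a homotopy retract of a covering of the link of the associated cone complex $\Sigma_\calX$.
\end{enumerate}
\end{corollary}

\subsection{Realizing coset complexes}\label{section_setup}

Let $n\geq 2$, put $I=\{0,\ldots,n\}$, and let $q$ be a power of $p$. Consider homomorphisms of algebraic groups
\begin{equation*}
u_0,\ldots,u_n\colon\G_a\longrightarrow\GL_N
\end{equation*}
over $\F_q$ whose matrix entries have degree at most $d$, where $d\geq 1$. For $J\subseteq I$ let $\Gamma_J$ be the group generated by the $u_j(\F_q)$ with $j\in J$, and put $\Gamma=\Gamma_I$. A subgroup $\Lambda\subseteq\Gamma$ defines a connected $n$-dimensional \emph{coset complex} $\Delta_\Lambda$. For every non-empty $\sigma\subseteq I$ it has one simplex with vertices indexed by $\sigma$ for each element of
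\begin{equation*}
\Lambda\backslash\Gamma/\Gamma_{I-\sigma}\ ,
\end{equation*}
and its face maps are the natural projections.

\begin{theorem}\label{thm_realization}
Let $p$ be any prime and suppose that $q\geq(2dn+1)^{n+1}$. For every $\Lambda\subseteq\Gamma$ there is a connected finite \'etale covering $X_\Lambda$ of the torus $\G_{m,\K}^n$ such that $X_\Lambda^{an}$ is homotopy equivalent to $\Delta_\Lambda$. There is also a smooth projective variety over $\K$ whose Berkovich space has this homotopy type, and it can be chosen of dimension $n$ if $n\leq 3$.
\end{theorem}

\begin{example}
The bound on $q$ does not depend on $N$. Let $u_i(x)=1+xE_{i-1,i}$ for $1\leq i\leq n$ and $u_0(x)=1+sxE_{n,0}$, acting on the $\F_q$-vector space $(\F_q[s]/s^r)^{n+1}$. Here $d=1$. For a fixed $q\geq(2n+1)^{n+1}$ the theorem applies to all $r$ at once. These are coset complexes of the kind used by Kaufman and Oppenheim \cite{KO} to construct high-dimensional expanders.
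\end{example}

\subsection{The main idea of the construction}

The variety $X_\Lambda$ is obtained by restricting a Lang covering of $\A^{n+1}$ to the torus $z_0\cdots z_n=t$. Its equation is modeled on the varieties that Deligne and Lusztig \cite{DL} attach to Coxeter elements. At every point of the analytic torus some coordinate $z_i$ is small compared with the poles of the others. Because Frobenius grows quickly, the factor $u_i$ can then be removed from the equation by a convergent change of variables. This gives an open cover of $X_\Lambda^{an}$ whose intersections have weakly contractible components, indexed by the simplices of $\Delta_\Lambda$.

It remains to find suitable groups. Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} constructed hyperbolic complexes of every dimension from simplices of finite groups with retractions (see also \cite{ABJLMS}). We use their theory of simplicial non-positive curvature, and Section \ref{section_groups} follows their idea of unfolding a short cycle one step at a time. Theorem \ref{thm_realization}, however, requires generators of degree much smaller than $q$, so we build our groups from graded Lie algebras. Amalgams of unipotent groups appear in \cite{EJ}, and hyperbolic triangles of such groups in \cite{CCKW}.

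For Theorem \ref{thm_murphy} we map a complex $\Delta_\Lambda$ containing $L$ to a negatively curved complex, in such a way that $L$ lands in a single simplex. In the universal cover, the nearest point projection to this simplex gives the retraction onto $L$.

\subsection{Complements}

The construction uses Frobenius, and we prove nothing over fields of characteristic zero. The lower bound on $p$ is needed only for Section \ref{section_groups}, and we have not tried to optimize it. Theorem \ref{thm_murphy} concerns a covering of $X^{an}$, which may have infinite degree. It does not assert that $L$ is a retract of $X^{an}$ itself. We do not construct semistable models of our varieties.

\section{Spaces of valuations}\label{section_valuations}

\subsection{Birational points}

We use the following results of Hrushovski and Loeser.

\begin{theorem}[\cite{HL} Sections 14.2 and 14.4]\label{thm_HL}
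Let $X$ be a quasi-projective scheme over a complete, non-trivially valued field $F$.
\begin{enumerate}[(i)]
\item The space $X^{an}$ is locally contractible and has the homotopy type of a finite simplicial complex.
\item There is a finite extension $K$ of $F$ such that $X_{K'}^{an}\to X_K^{an}$ is a homotopy equivalence for every complete extension $K'$ of $K$.
\end{enumerate}
\end{theorem}

Now let $X$ be a smooth variety over a complete, possibly trivially valued field $F$. Write $X^{bir}\subseteq X^{an}$ for the subspace of points over the generic point of $X$. It depends only on the function field. Units $\varphi_1,\ldots,\varphi_m$ on $X$ define a tropicalization map $\trop_\varphi=(-\log|\varphi_j|)_j\colon X^{an}\to\R^m$. The next lemma is a version of the inflation homotopy of \cite{HL}.

\begin{lemma}\label{lemma_bir}
Let $P\subseteq\R^m$ be any subset and $U=\trop_\varphi^{-1}(P)$. The inclusion $U\cap X^{bir}\to U$ is a weak homotopy equivalence. In particular, so is $X^{bir}\to X^{an}$.
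\end{lemma}

\begin{proof}
It is enough to check this over the members of a finite open cover and over their intersections \cite[Corollary 4K.2]{Hat}. So we may assume that $X$ is affine and \'etale over an affine space $\A^r$. Let $\partial^\alpha$ be the corresponding Hasse derivatives, and let $T\subseteq U$ be compact.

Write $\calO(X)$ as a quotient of $\calO(\A^r)[w_1,\ldots,w_s]$ by $s$ equations with invertible Jacobian. The coordinates and the inverse of the Jacobian are bounded on $T$. By Hensel's lemma there is $\rho_0>0$ such that $|\partial^\alpha g|_x\,\rho_0^{|\alpha|}\to 0$, uniformly in $x\in T$, for each $g\in\calO(X)$. The formula
\begin{equation*}
|g|_{x_\rho}=\max_\alpha|\partial^\alpha g|_x\,\rho^{|\alpha|}
\end{equation*}
is the Gauss norm of the Taylor series of $g$. It defines a continuous map $T\times[0,\rho_0]\to X^{an}$ with $x_0=x$. Since $|g|_{x_\rho}\geq|g|_x$ for all $g$, the absolute values of units do not change, and so $x_\rho\in U$. A non-zero function has a non-zero Taylor series at every point, so $x_\rho\in X^{bir}$ for $\rho>0$. Hence every map of pairs $(D^j,S^{j-1})\to(U,U\cap X^{bir})$ is homotopic, as a map of pairs, to a map into $U\cap X^{bir}$.
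\end{proof}

\begin{lemma}\label{lemma_convex}
Let $W$ be a smooth variety over the trivially valued field $k$ with units $\varphi_1,\ldots,\varphi_m$. Let $P\subseteq\R^m\times\R^r$ be a convex set that meets $\{0\}\times\R^r$. Then the preimage $U$ of $P$ in $(W\times\G_m^r)^{an}$ is weakly contractible.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_bir} we may replace $U$ by its subspace of birational points. The action of the torus gives the usual strong deformation retraction of $(W\times\G_m^r)^{an}$ onto $W^{an}\times\R^r$ (see \cite[Section 6.1]{Ber90} and \cite[Section 2]{Thu}). Here $(w,\lambda)$ stands for the seminorm $\sum g_\nu z^\nu\mapsto\max|g_\nu|_w\,e^{-\langle\lambda,\nu\rangle}$. This homotopy only increases seminorms, so it preserves birational points and the absolute values of units. It remains to contract
\begin{equation*}
\big\{(w,\lambda)\in W^{bir}\times\R^r\ \big|\ (\trop_\varphi(w),\lambda)\in P\big\}\ .
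\end{equation*}
Choose $(0,\lambda_0)\in P$. Since $k$ is trivially valued, $|.|_w^s$ is again a point of $W^{bir}$ for $s\in[0,1]$, and it depends continuously on $(w,s)$. For $s=0$ it is the trivial absolute value. So $\big(|.|_w^s,\,s\lambda+(1-s)\lambda_0\big)$ is a contraction.
\end{proof}

\subsection{Projective models}

\begin{proposition}\label{prop_projective}
For every smooth variety $X$ over $\K$ there is a smooth projective variety $Z$ over $\K$ such that $Z^{an}$ is homotopy equivalent to $X^{an}$. If $\dim X\leq 3$, we may choose $Z$ birational to $X$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm_HL} (i) and Lemma \ref{lemma_bir} it suffices to find $Z$ with $Z^{bir}\simeq X^{bir}$. In dimension at most three we take a smooth projective model \cite{CP}.

In general, \cite[Theorem 7.3]{dJ} gives a smooth projective variety $X'$ and a finite group $H$ of automorphisms of $X'$ such that $\K(X')^H$ is a purely inseparable extension of $\K(X)$. Thus $(X')^{bir}/H=X^{bir}$. By \cite[Proposition 15]{Ser} there is a smooth projective variety $W$ over $k$ on which $H$ acts freely. Then $Z=(X'\times W_\K)/H$ is smooth and projective, and $Z^{bir}=(X'\times W_\K)^{bir}/H$. We construct an $H$-equivariant deformation retraction of $(X'\times W_\K)^{bir}$ onto $(X')^{bir}$.

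Cover $W$ by finitely many affine open sets $W_0$ with \'etale coordinates. The points $x$ with $|b|_x\leq 1$ for all $b\in\calO(W_0)$ form a closed subset, and these subsets cover because $W$ is proper. For such $x$, for $s\in[0,1]$, and for $g\in\K(X')\otimes_k\calO(W_0)$, put
\begin{equation*}
|g|_{x_s}=\sup_\alpha|\partial^\alpha g|_x\,s^{|\alpha|}\ ,
\end{equation*}
where the derivatives are taken along $W_0$. This is the Gauss norm of a bounded power series, so it defines a birational point. It does not depend on the chart, since the $\partial^\alpha$ with $|\alpha|\leq j$ form a basis of the differential operators of order at most $j$. The construction is therefore equivariant.

Write $g=\sum_{i=1}^ra_i\otimes b_i$ with $b_i$ linearly independent over $k$. The vectors $(\partial^\alpha b_i)_i$ span $k^r$ at each closed point of $W_0$. So those with $|\alpha|\leq j_0$ generate $\calO(W_0)^r$ for some $j_0$. It follows that the supremum is attained for some $|\alpha|\leq j_0$, which proves continuity. It also follows that $|g|_{x_1}=\max_i|a_i|_x$. Hence $x_1$ is the Gauss extension of $x|_{\K(X')}$, and the homotopy fixes all Gauss extensions.
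\end{proof}

\section{Lang coverings of tori}\label{section_Lang}

We keep the notation of Section \ref{section_setup}, put $Q=2dn+1$, and assume $q\geq Q^{n+1}$. Schemes and analytic spaces are taken over the trivially valued field $k$, unless another field is named.

\subsection{The coverings}

Let $F$ raise the entries of a matrix to the $q$-th power. For $J\subseteq I$ put
\begin{equation*}
\gamma_J(z)=\prod_{j\in J}u_j\big(z_j^{Q^j}\big)\qquad\text{and}\qquad Y_J=\big\{(g,z)\in\GL_N\times\A^J\ \big|\ F(g)=g\,\gamma_J(z)\big\}\ ,
\end{equation*}
where the product is taken in increasing order of $j$. By Lang's theorem $Y_J\to\A^J$ is a finite \'etale torsor under $\GL_N(\F_q)$, which acts on the left. Let $Y_J^0$ be the component through $(1,0)$, and let $M_J\subseteq\GL_N(\F_q)$ be its stabilizer. We show in Lemma \ref{lemma_monodromy} that $M_J=\Gamma_J$.

For $\Lambda\subseteq M_I$ let $X_\Lambda$ be the generic fiber of the function $t=z_0\cdots z_n$ on $\Lambda\backslash Y_I^0$. It is a finite \'etale covering of an $n$-dimensional split torus over $k(t)$. We identify $t$ with an element of $\K$ of absolute value $e^{-\kappa}$, where $0<\kappa<\infty$. Then $k((t))\subseteq\K$.

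\subsection{Removing small variables}

Write $\lambda_i=-\log|z_i|$ for the coordinates of the tropicalization map $(\G_m^I)^{an}\to\R^I$. Put $\mu=\max(0,-\lambda_0,\ldots,-\lambda_n)$. For $\sigma\subseteq I$ consider the open convex cone
\begin{equation*}
\Omega_\sigma=\big\{\lambda\in\R^I\ \big|\ \lambda_i>\mu/n\text{ for all }i\in\sigma\big\}
\end{equation*}
and its preimage $V_\sigma\subseteq(\G_m^I)^{an}$. The cone $\Omega_I$ is the open positive orthant.

The cones $\Omega_{\{i\}}$ cover the half-space $\sum\lambda_i>0$. This is clear where $\mu=0$. Where $\mu>0$, one coordinate equals $-\mu$, and the sum of the other $n$ coordinates exceeds $\mu$.

For a matrix over a valued field, $\val$ denotes the least valuation of an entry.

\begin{lemma}\label{lemma_splitting}
Let $\sigma\subseteq I$ and $J=I-\sigma$. There is an analytic map $h_\sigma\colon V_\sigma\to\GL_N^{an}$ with $\val(h_\sigma-1)>0$ at every point, such that
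\begin{equation*}
\theta_\sigma(g,z)=\big(g\,h_\sigma(z)^{-1},z\big)
\end{equation*}
is an isomorphism of $\GL_N(\F_q)$-torsors from $Y_I^{an}$ to $(Y_J\times\A^\sigma)^{an}$ over $V_\sigma$.
\end{lemma}

\begin{proof}
For $m=l(n+1)+i$ with $l\geq 0$ and $i\in I$, put $e_m=q^lQ^i$ and $w_m=u_i(z_i^{e_m})$. Then $e_{m+1}\geq Qe_m$, so that $e_0+\cdots+e_{m-1}\leq e_m/(2dn)$. Put $w_m'=w_m$ if $i\in J$ and $w_m'=1$ if $i\in\sigma$. Define
\begin{equation*}
P_m=w_0\cdots w_{m-1}\ ,\qquad P_m'=w_0'\cdots w_{m-1}'\ ,\qquad H_m=P_m'P_m^{-1}\ .
\end{equation*}
Since $u_j(x)^{-1}=u_j(-x)$, both $P_m'$ and its inverse have valuation at least
\begin{equation*}
-d\mu(e_0+\cdots+e_{m-1})\geq-e_m\mu/(2n)\ .
\end{equation*}
If $i\in J$, then $H_{m+1}=H_m$. If $i\in\sigma$, then $H_{m+1}H_m^{-1}=P_m'w_m^{-1}(P_m')^{-1}$. On $V_\sigma$ we have $\lambda_i>0$ and hence $\val(w_m^{-1}-1)\geq e_m\lambda_i$. Therefore
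\begin{equation*}
\val\big(H_{m+1}H_m^{-1}-1\big)\geq e_m\,(\lambda_i-\mu/n)>0\ .
\end{equation*}
So the $H_m$ converge, uniformly on each closed polyannulus in $V_\sigma$, to an analytic map $h_\sigma$ with $\val(h_\sigma-1)>0$.

The $u_i$ are defined over $\F_q$, so $F(w_m)=w_{m+n+1}$. This gives $F(H_m)=\gamma_J^{-1}H_{m+n+1}\gamma_I$, and in the limit $F(h_\sigma)=\gamma_J^{-1}h_\sigma\gamma_I$. Thus $F(g)=g\gamma_I$ holds if and only if $F(gh_\sigma^{-1})=gh_\sigma^{-1}\gamma_J$.
\end{proof}

For $a\in\GL_N(\F_q)$ let $U(\sigma,a)\subseteq Y_I^{an}$ be the set of points over $V_\sigma$ that $\theta_\sigma$ sends into $aY_J^0\times\A^\sigma$. For fixed $\sigma$ these open sets partition the preimage of $V_\sigma$, and they are indexed by the cosets $aM_J$. By Lemma \ref{lemma_convex} they are connected.

\begin{lemma}\label{lemma_nested}
If $\sigma\subseteq\sigma'$, then $U(\sigma',a)\subseteq U(\sigma,a)$. In particular, $U(\sigma',a)$ lies in $(aY_I^0)^{an}$.
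\end{lemma}

\begin{proof}
We may assume $a=1$. The set $U(I,1)$ is the section $g=h_I(z)$ over $V_I$. The map $\theta_\sigma$ sends a point of this section to a point with $|z_i|<1$ for all $i$ and with matrix $h_Ih_\sigma^{-1}$. Its image in $Y_J$ therefore reduces to $(1,0)$, and so it lies on $Y_J^0$. Hence $U(I,1)\subseteq U(\sigma,1)$ for every $\sigma$. The connected set $U(\sigma',1)$ thus meets the component $U(\sigma,1)$ and is contained in it. The last claim is the case $\sigma=\emptyset$, where $h_\emptyset=1$.
\end{proof}

\subsection{The homotopy type}

\begin{proposition}\label{prop_nerve}
Let $\Lambda\subseteq M_I$ and let $K$ be a finite extension of $k((t))$. Then $X_{\Lambda,K}^{an}$ is homotopy equivalent to the complex whose simplices of type $\sigma$ are the elements of $\Lambda\backslash M_I/M_{I-\sigma}$.
\end{proposition}

\begin{proof}
On $X_{\Lambda,K}^{an}$ we have $\sum\lambda_i=\kappa>0$. So the preimages $X_\sigma$ of the $\Omega_\sigma$, for $\sigma\neq\emptyset$, are the intersections of an open cover with $n+1$ members. The images of the sets $U(\sigma,a)$ with $a\in M_I$ partition $X_\sigma$ into open pieces indexed by $\Lambda\backslash M_I/M_{I-\sigma}$. By Lemma \ref{lemma_nested} these partitions are compatible with the face maps.

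We claim that each piece is weakly contractible. Put $J=I-\sigma$. After base change to $K$, the isomorphism $\theta_\sigma$ identifies the piece with
\begin{equation*}
\big\{x\in(W\times\G_m^\sigma)_K^{an}\ \big|\ z_0\cdots z_n=t\text{ and }\lambda(x)\in\Omega_\sigma\big\}\ ,
\end{equation*}
where $W$ is a component of the restriction of $\Lambda\backslash Y_J$ to $\G_m^J$. This $W$ is a smooth variety over $k$. Choose $i\in\sigma$ and use the equation to eliminate $z_i$.

Since $k$ is algebraically closed, $K=k((\tau))$ for a uniformizer $\tau$. For a $k$-variety $V$ the space $V_K^{an}$ is the subset of $(V\times\G_m)^{an}$ on which the last coordinate has absolute value $|\tau|$. Indeed, $\G_m^{an}$ has exactly one such point, and its completed residue field is $K$. So the piece is the preimage in $(W\times\G_m^{\sigma-\{i\}}\times\G_m)^{an}$ of the convex set
\begin{equation*}
\Big\{\big((\lambda_j)_{j\neq i},-\log|\tau|\big)\ \Big|\ \lambda\in\Omega_\sigma\text{ and }\sum\lambda_j=\kappa\Big\}\ .
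\end{equation*}
This set contains the point with $\lambda_j=0$ for $j\in J$ and $\lambda_j=\kappa/|\sigma|$ for $j\in\sigma$. The claim now follows from Lemma \ref{lemma_convex}.

The paracompact space $X_{\Lambda,K}^{an}$ is homotopy equivalent to the homotopy colimit of the $X_\sigma$ \cite[Proposition 4G.2]{Hat}. By the claim, this is weakly equivalent to the homotopy colimit of the finite sets $\pi_0(X_\sigma)$, which is the complex in the statement. We conclude with Theorem \ref{thm_HL} (i).
\end{proof}

The last three results remain true, with the same proofs, if $I$ is replaced by a subset with at least two elements. We keep the exponents $q^lQ^j$ and the constant $1/n$ in the definition of the cones.

\begin{lemma}\label{lemma_monodromy}
We have $M_J=\Gamma_J$ for all $J\subseteq I$.
\end{lemma}

\begin{proof}
The case $J=\emptyset$ is clear. For $J=\{j\}$, the curve $x^q-x=z^{Q^j}$ is irreducible by Eisenstein's criterion at $x=0$. The finite map $(x,z)\mapsto(u_j(x),z)$ sends it onto $Y_J^0$. Looking at the fiber over $z=0$ gives $M_J=u_j(\F_q)$.

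Let $|J|\geq 2$. By induction it suffices to show that the groups $M_{J-\{j\}}$ generate $M_J$, that is, that their coset complex is connected. By Proposition \ref{prop_nerve} for $J$, it is enough to show that the generic fiber of $t=\prod_{j\in J}z_j$ on $Y_J^0$ is geometrically connected.

Let $R$ be the algebraic closure of $k(t)$ in $k(Y_J^0)$. Since $k(t)$ is algebraically closed in $k(\A^J)$, the extension $R/k(t)$ is Galois with group $M_J/M'$ for a normal subgroup $M'$. We show that it is unramified over $\mathbb{P}^1_k$, which forces $R=k(t)$.

All fibers of $t\colon Y_J^0\to\A^1$ are non-empty and reduced. So $R$ is unramified over $\A^1$, and $M_J/M'$ acts freely on the points of the normalization $C$ of $\A^1$ in $R$. The natural map $Y_J^0\to C$ sends the connected subvariety $Y_{J-\{j\}}^0$ to one point above $0$. Hence $M_{J-\{j\}}\subseteq M'$.

For the place at infinity, choose $j\neq j'$ in $J$. Consider the monomial valuation with $\lambda_j=2$, $\lambda_{j'}=-3$, and all other weights zero. It has value group $\Z$, gives $t^{-1}$ the value $1$, and lies in $V_{\{j\}}$ because $n\geq 2$. An extension lying in $U(\{j\},1)$ has its decomposition group in $M_{J-\{j\}}\subseteq M'$. So this extension still has value group $\Z$ on $k(Y_J^0)^{M'}\supseteq R$, and $R$ is unramified at infinity.
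\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_realization}]
By Proposition \ref{prop_nerve} and Lemma \ref{lemma_monodromy} we have $X_{\Lambda,K}^{an}\simeq\Delta_\Lambda$ for every finite extension $K$ of $k((t))$. By Theorem \ref{thm_HL} (ii) the same holds over $\K$. In particular $X_{\Lambda,\K}$ is connected. Now apply Proposition \ref{prop_projective}.
\end{proof}

\section{Nilpotent groups and large complexes}\label{section_groups}

\subsection{The groups}

Let $E$ be a non-empty finite set. Let $\calS$ be a family of subsets of $E$ that contains $\emptyset$ and $E$ and is closed under intersections. For $S\in\calS$ let $\hgt S$ be the largest number of strict inclusions in a chain from $\emptyset$ to $S$ in $\calS$. With the constants \eqref{eq_constants}, put $c=c_{\hgt E}$. In this section we assume $p>c$.

Let $\frakg$ be the Lie algebra over $\F_p$ with generators $X_e$ for $e\in E$ and the following relations:
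\begin{equation}\label{eq_relations}
\text{for each $S\in\calS$, all brackets of length $>c_{\hgt S}$ in the $X_e$ with $e\in S$ vanish.}
\end{equation}
It is finite-dimensional, nilpotent of class at most $c$, and graded by $\mathbb{N}^E$. By \emph{degree} we mean the total degree. The $X_e$ form a basis in degree one. For $A\subseteq E$ let $\frakg_A$ be the subalgebra generated by the $X_e$ with $e\in A$. The grading shows that $\frakg_A\cap\frakg_B=\frakg_{A\cap B}$, and that killing the other generators defines a retraction $\pi_A\colon\frakg\to\frakg_A$. We use the same notation after extension of scalars.

Since $p>c$, the Baker--Campbell--Hausdorff formula turns the affine space $\frakg$ into an algebraic group $\bG$ with subgroups $\bG_A$ (see \cite{Laz}). We write its points as $\exp X$. Fix a power $q$ of $p$, and put $G=\bG(\F_q)$ and $G_A=\bG_A(\F_q)$. Induction on the degree shows that $G_A$ is generated by the elements $\exp(xX_e)$ with $e\in A$ and $x\in\F_q$.

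\subsection{Equations for double cosets}

For $B\subseteq E$ let $D_B$ be the derivation of $\frakg$ that kills $X_e$ for $e\in B$ and fixes $X_e$ for $e\notin B$. The group $\bG$ acts on the semidirect product $\frakg\oplus\F_pD_B$ by $\Ad(\exp X)=e^{\ad X}$. Put
\begin{equation*}
\delta_B(y)=\Ad(y)D_B-D_B\in\frakg\ .
\end{equation*}
This is a form of the classical Dynkin operator. It satisfies
\begin{equation}\label{eq_cocycle}
\delta_B(yw)=\delta_B(y)+\Ad(y)\,\delta_B(w)\qquad\text{and}\qquad\delta_B(\exp X)=-\sum_{i=0}^{c-1}\frac{(\ad X)^i}{(i+1)!}\,D_BX\ .
\end{equation}
So $\delta_B$ commutes with $\pi_A$, maps $\bG_A$ to $\frakg_A$, and is invariant under right multiplication by $\bG_B$.

\begin{lemma}\label{lemma_Dynkin}
An element $y\in G$ lies in $G_AG_B$ if and only if $\delta_B(y)\in\frakg_A$.
\end{lemma}

\begin{proof}
The operator applied to $D_BX$ in \eqref{eq_cocycle} is invertible, and all degrees are less than $p$. So $\delta_B(y)=0$ holds exactly for $y\in G_B$. If $\delta_B(y)\in\frakg_A$, then $\delta_B(y)=\delta_B(\pi_Ay)$. By \eqref{eq_cocycle} this gives $\delta_B\big((\pi_Ay)^{-1}y\big)=0$, and so $y\in G_AG_B$. The converse follows from the properties listed above.
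\end{proof}

\subsection{Short products}

\begin{proposition}\label{prop_short}
Let $1\leq m\leq 6$ and $S_0,\ldots,S_{m+1}\in\calS-\{E\}$. Put $A_j=S_{j-1}\cap S_j$. Suppose that $g_j\in G_{S_j}$ and $g_j\notin G_{A_j}G_{A_{j+1}}$ for $1\leq j\leq m$. Then $g_1\cdots g_m\neq 1$.
\end{proposition}

\begin{proof}
We construct an action of $G$ on $\mathbf{Y}=\bG_{S_1}\times\cdots\times\bG_{S_m}$ under which the product moves a point. In this action each coordinate controls the motion of the next one.

\emph{Step 1: The flows.} For $1\leq j<m$ let $\ell_j$ be a linear form on $\frakg\otimes\F_q$ that vanishes on $\frakg_{A_j}$. These forms will be chosen in Step 4. The function $f_j=\ell_j\circ\delta_{A_{j+1}}$ on $\bG_{S_j}$ vanishes on $\bG_{A_j}$ and is right invariant under $\bG_{A_{j+1}}$. We read $f_0(y_0)$ as the constant $1$. Define functions on $\mathbf{Y}$ by
\begin{equation*}
s_{j,e}(y)=\begin{cases}0&\text{if }e\notin S_j,\\ 1&\text{if }e\in A_j,\\ f_{j-1}(y_{j-1})&\text{if }e\in S_j-S_{j-1}.\end{cases}
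\end{equation*}
Let $\phi_e(x)$ replace every coordinate $y_j$ by $y_j\exp\big(x\,s_{j,e}(y)X_e\big)$. Whenever $s_{j,e}$ depends on $y_{j-1}$, that coordinate is fixed by $\phi_e(x)$. So $\phi_e$ is an action of $\G_a$. Let $\xi_e$ be its vector field.

\emph{Step 2: The $\xi_e$ satisfy the relations \eqref{eq_relations}.} Let $S\in\calS$ have height $h\geq 1$, and put $c'=c_{h-1}$. Fix a geometric point $y$ of $\mathbf{Y}$. The flows $\phi_e$ with $e\in S$ preserve the subvariety of points $(y_jw_j)_j$ with $w_j\in\bG_{S\cap S_j}$. We show that every bracket of length $>c_h$ in these $\xi_e$ kills the coordinates of all $w_j$. Call $j$ \emph{full} if $S\subseteq S_j$.

Suppose first that $j$ is full. If $j>1$, our flows multiply $y_{j-1}w_{j-1}$ on the right only by elements of $\bG_{A_j}$. So they leave all functions $s_{j,e}$ invariant, and this also holds for $j=1$. On functions of $w_j$, a bracket of the $\xi_e$ therefore acts as a product of some $s_{j,e}$ times the left invariant vector field given by the same bracket of the $X_e$. This vanishes by \eqref{eq_relations}.

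If $j$ is not full, then $\hgt(S\cap S_j)<h$, so $\frakg_{S\cap S_j}$ lives in degrees at most $c'$. Give the degree $i$ coordinates of $w_j$ the weight $i\omega_j$, where $\omega_j=(c'+1)^j$. Let $\mathcal{P}$ be the polynomial ring in the coordinates of all $w_j$ with $j$ not full. The left invariant vector field $X_e$ on the $j$-th factor lowers weights by $\omega_j$. If $s_{j,e}$ is not constant for some $e\in S$, then $e\notin S_{j-1}$, and so $j-1$ is not full. In that case \eqref{eq_cocycle} gives
\begin{equation*}
s_{j,e}=f_{j-1}(y_{j-1})+\ell_{j-1}\big(\Ad(y_{j-1})\,\delta_{A_j}(w_{j-1})\big)\ .
\end{equation*}
The vector $\delta_{A_j}(w_{j-1})$ lies in $\frakg_{S\cap S_{j-1}}$, and its degree $i$ part has weight $i\omega_{j-1}$. So $s_{j,e}$ lies in $\mathcal{P}$ and has weight at most $c'\omega_{j-1}\leq\omega_j-1$. It follows that each $\xi_e$ with $e\in S$ preserves $\mathcal{P}$ and lowers weights by at least one. The generators of $\mathcal{P}$ have weight at most $c'(c'+1)^6<c_h$, so they are killed by every bracket of length $>c_h$.

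\emph{Step 3: The flows define a right action of $G$.} Apply Step 2 with $S=E$ and $y=(1,\ldots,1)$. No index is full, so $\mathcal{P}=\calO(\mathbf{Y})$. Let $\mathcal{W}\subseteq\mathcal{P}$ be the space of polynomials of weight at most $c$. It contains the coordinates. By Step 2, $X_e\mapsto\xi_e$ is a representation of $\frakg$ on $\mathcal{W}$ in which all products of $c+1\leq p$ operators vanish. It therefore exponentiates to a representation of $G$.

For $f\in\mathcal{W}$ the function $f\circ\phi_e(x)$ has degree at most $c<p$ in $x$. To see this, give $x$ weight one and note that $x\,s_{j,e}$ has weight at most $\omega_j$. By Taylor's formula $f\circ\phi_e(x)=e^{x\xi_e}f$. Hence any word in the elements $\exp(xX_e)$ that is trivial in $G$ acts trivially on $\mathbf{Y}$.

\emph{Step 4: The product acts non-trivially.} Write each $g_j$ as a word in the $\exp(xX_e)$ with $e\in S_j$. Apply these words, letter by letter, to the point $(1,\ldots,1)$. We call the time during which $g_j$ is applied \emph{period $j$}.

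Whatever the forms $\ell_j$ are, $y_j$ stays in $G_{A_j}$ until period $j$ begins. This is clear for $j=1$. Suppose that it holds for $j$. Before period $j$ we have $f_j(y_j)=0$, so only letters in $A_{j+1}$ move $y_{j+1}$. During period $j$ all letters lie in $S_j$, so the same is true. This proves the assertion for $j+1$.

Now suppose that $f_{j-1}(y_{j-1})=1$ when period $j$ begins, as is the case for $j=1$. During period $j$ only letters in $A_j$ move $y_{j-1}$, so this value does not change. Thus $y_j$ is multiplied by $g_j$. At the end of period $j$ it lies in $G_{A_j}g_j$, and so outside $G_{A_j}G_{A_{j+1}}$. The motion of $y_1,\ldots,y_j$ depends only on $\ell_1,\ldots,\ell_{j-1}$. If $j<m$, Lemma \ref{lemma_Dynkin} therefore lets us choose $\ell_j$ so that $f_j(y_j)=1$ at this moment. With these choices we have $y_m\neq 1$ at the end of period $m$, and so $g_1\cdots g_m\neq 1$.
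\end{proof}

\subsection{Large complexes}

A simplicial complex is \emph{$7$-large} if it is flag and has no induced cycles of length $4$, $5$, or $6$. Full subcomplexes inherit this property. We need the following facts.

\begin{theorem}[\cite{JS} Theorems 2.1 and 4.1, Section 7]\label{thm_JS}
Let $\widetilde{\mathcal{N}}$ be the universal cover of a finite connected $7$-large complex.
\begin{enumerate}[(i)]
\item The complex $\widetilde{\mathcal{N}}$ is contractible, and its $1$-skeleton is Gromov hyperbolic.
\item Measure distances in the $1$-skeleton from a fixed simplex. Let $\tau$ be a simplex all of whose vertices have distance $r+1$, where $r\geq 0$. Then the vertices of distance $r$ that are adjacent to all vertices of $\tau$ span a non-empty simplex.
\end{enumerate}
\end{theorem}

Let $(S_v)_{v\in V}$ be a finite family in $\calS-\{E\}$. Let $\mathcal{N}(V)$ be the simplicial complex whose vertices are the pairs $(v,gG_{S_v})$ with $v\in V$ and $g\in G$. A set of vertices spans a simplex if the corresponding cosets have a common element.

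\begin{corollary}\label{cor_large}
The complex $\mathcal{N}(V)$ is $7$-large.
\end{corollary}

\begin{proof}
Consider three cosets of groups of the form $G_A$ that meet pairwise. After a translation they are $G_A$, $G_{A'}$, and $gG_B$, with $g\in G_AG_B\cap G_{A'}G_B$. By Lemma \ref{lemma_Dynkin} we have $g\in G_{A\cap A'}G_B$, so the three cosets have a common element. A non-empty intersection of two such cosets is again such a coset. By induction $\mathcal{N}(V)$ is flag.

Suppose that cosets $C_j$ of groups $G_{S_j}$, indexed by $j\in\Z/m$, form an induced cycle with $4\leq m\leq 6$. Choose $x_j\in C_j\cap C_{j+1}$ and put $g_j=x_{j-1}^{-1}x_j\in G_{S_j}$. Then $g_1\cdots g_m=1$. By Proposition \ref{prop_short} there is some $j$ with $g_j=ab$, where $a\in G_{S_{j-1}}$ and $b\in G_{S_{j+1}}$. But then $x_{j-1}a=x_jb^{-1}$ lies in $C_{j-1}\cap C_{j+1}$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{section_proofs}

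We now assume $n\geq 2$ and $p>p_0(n)$.

\subsection{Hyperbolic skeletons}

\begin{proof}[Proof of Theorem \ref{thm_hyperbolic}]
Let $E=I$ and let $\calS$ consist of all subsets, so that $\hgt E=n+1$. Put $u_i(x)=\Ad(\exp xX_i)$, acting on $\frakg\oplus\F_pD_\emptyset$. The entries of $u_i$ have degree at most $d=c_{n+1}$. Choose $q\geq(2dn+1)^{n+1}$. By Lemma \ref{lemma_Dynkin} with $A=B=\emptyset$, this representation of $G$ is faithful. So $\Gamma_J=G_J$ for all $J$.

Since $G_{I-\sigma}=\bigcap_{i\in\sigma}G_{I-\{i\}}$, the coset complex $\Delta$ for $\Lambda=1$ is the complex $\mathcal{N}(I)$ of the family $S_i=I-\{i\}$. By Corollary \ref{cor_large} and Theorem \ref{thm_JS} (i) it is aspherical with hyperbolic fundamental group. It has $|G|$ simplices of dimension $n$ and $(n+1)|G|/q<|G|$ simplices of dimension $n-1$. Hence $H_n(\Delta,\mathbb{Q})\neq 0$, and $\pi_1(\Delta)$ has cohomological dimension $n$. Now apply Theorem \ref{thm_realization}.
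\end{proof}

\subsection{A coset complex containing a given complex}

Let $L$ be as in Theorem \ref{thm_murphy}. We call the $n$-simplices of a complex its \emph{chambers}. A \emph{gallery} is a sequence of chambers in which consecutive ones share a facet. We may assume that $L$ has the following properties:
\begin{enumerate}[(a)]
\item It is flag and pure of dimension $n$. Its vertices are colored by $I$ so that adjacent vertices have different colors.
\item Any two chambers containing a face $\tau$, possibly empty, are joined by a gallery of chambers containing $\tau$.
\end{enumerate}
To arrange this, embed $L$ in $\R^{2n+1}$ and triangulate a regular neighborhood so that a subdivision of $L$ is a subcomplex. The $n$-skeleton of this manifold retracts onto $L$. Its barycentric subdivision satisfies (a), with vertices colored by dimension. This subdivision and all of its links of positive dimension are connected, which gives (b) by induction on the dimension. It suffices to prove the theorem for this larger complex.

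\subsubsection{} We first describe $L$ by equations, in the manner of the graphs of \cite{LW}. Choose a finite field $\F_{q_0}\subseteq k$ with distinct elements $x_v$ for the vertices $v$ of $L$. For each pair of colors $a\neq b$, choose a polynomial $f_{ab}=f_{ba}\in\F_{q_0}[x_a,x_b]$. We require that, for vertices $v$ and $w$ of colors $a$ and $b$, it vanishes at $(x_v,x_w)$ exactly when $v$ and $w$ are adjacent.

Let $C$ be the variety with coordinates $x_a$ and $y_{ab}$, for $a\neq b$ in $I$, and equations
\begin{equation*}
y_{ab}+y_{ba}=f_{ab}(x_a,x_b)\ .
\end{equation*}
It is an affine space. Put $p_a=\big(x_a,(y_{ab})_{b\neq a}\big)\colon C\to\A^{n+1}$. There is a unique action $\alpha_i$ of $\G_a$ on $C$ that translates $x_i$ and fixes $p_a$ for all $a\neq i$.

For a vertex $v$ of color $a$ put $Z_v=p_a^{-1}(x_v,0)$. Since $L$ is flag, we have:
\begin{equation}\label{eq_face}
\text{for every $z\in C(k)$, the set $\{v\mid z\in Z_v\}$ is a face of $L$, possibly empty.}
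\end{equation}
Each chamber $\sigma$ of $L$ determines a point $z_\sigma$, the unique point of $\bigcap_{v\in\sigma}Z_v$. Chambers that differ only in the vertex of color $i$ give points in the same $\alpha_i(\F_{q_0})$-orbit.

By \eqref{eq_face} the closed sets $\bigcup_{v\notin\sigma}Z_v$, for $\sigma$ ranging over the chambers, have empty intersection. By the Nullstellensatz there are functions $\beta_\sigma\in\F_{q_0}[C]$ with
\begin{equation*}
\sum_\sigma\beta_\sigma=1\qquad\text{and}\qquad\beta_\sigma|_{Z_v}=0\ \text{ for all }v\notin\sigma\ .
\end{equation*}
Finally put $h_{ab}=y_{ab}$ for $b\neq a$ and $h_{aa}=\prod_v(x_a-x_v)$, where $v$ ranges over the vertices of color $a$. The functions $h_{ab}$ with $b\in I$ depend only on $p_a$. Their common zero set is the union of the $Z_v$ of color $a$.

\subsubsection{} Let $E$ be the set of triples $(i,b,\sigma)$ with $i,b\in I$ and $\sigma$ a chamber of $L$. For a color $a$ and a vertex $v$ of color $a$ put
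\begin{equation*}
S_a=\big\{(i,b,\sigma)\ \big|\ i\neq a\big\}\qquad\text{and}\qquad S_v=\big\{(i,b,\sigma)\ \big|\ i\neq a\text{ and }v\in\sigma\big\}\ .
\end{equation*}
Let $\calS$ consist of $\emptyset$, $E$, and all intersections of these sets. A non-empty member of $\calS$ is determined by two sets: the colors that do not occur as a first entry, and the vertices that lie in every third entry. These sets have at most $n$ and $n+1$ elements, and they grow as the member shrinks. Hence $\hgt E\leq 2n+2$, and Section \ref{section_groups} applies. This is why the bound on $p$ does not depend on $L$.

Define morphisms $t_i\colon C\to\bG$ and right actions $u_i$ of $\G_a$ on $C\times\bG$ by
\begin{equation*}
t_i=\exp\Big(\sum_{b,\sigma}\beta_\sigma h_{ib}\,X_{(i,b,\sigma)}\Big)\ ,\qquad (z,g)\cdot u_i(x)=\big(z',\,g\,t_i(z)^{-1}t_i(z')\big)\ \text{ with }z'=\alpha_i(x)z\ .
\end{equation*}

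These actions preserve a filtration of $\F_{q_0}[C\times\bG]$ by finite-dimensional subspaces. To define it, give each $x_a$ weight one and all $y_{ab}$ one positive weight that is at least the degree of every $f_{ab}$. Let $\omega\geq 1$ bound the weights of all $\beta_\sigma h_{ib}$, and give the degree $j$ coordinates of $\bG$ the weight $j\omega$. Take a step of this filtration that contains all coordinates. On it the $u_i$ define homomorphisms $\G_a\to\GL_N$ over $\F_{q_0}$, with entries of degree at most $d$ for some $d\geq 1$.

Choose a power $q$ of $q_0$ with $q\geq(2dn+1)^{n+1}$. The resulting group $\Gamma$ acts on $C(\F_q)\times G$. All $t_i(z_\sigma)$ equal $1$, so by (b) the points $(z_\sigma,1)$ lie in a single orbit $O=\Lambda\backslash\Gamma$. Put $\Delta=\Delta_\Lambda$. Its simplices with set of colors $J$ are the $\Gamma_{I-J}$-orbits in $O$.

Send a face $\tau$ of $L$ with set of colors $J$ to the $\Gamma_{I-J}$-orbit of $(z_\sigma,1)$, for any chamber $\sigma\supseteq\tau$. By (b) this is well defined, and it gives a simplicial map $\iota\colon L\to\Delta$.

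\subsection{The retraction}

Let $V$ be the disjoint union of $I$ and the vertex set of $L$. Consider the vertex of $\Delta$ of color $a$ that is represented by $(z,g)\in O$. We send it to the following vertex of $\mathcal{N}(V)$:
\begin{equation*}
\begin{cases}(v,gG_{S_v})&\text{if $z\in Z_v$ for a vertex $v$ of color $a$,}\\ (a,gG_{S_a})&\text{otherwise.}\end{cases}
\end{equation*}
This does not depend on the representative. Indeed, for $i\neq a$ the action $u_i$ fixes $p_a$, the map $t_i$ takes values in $\bG_{S_a}$, and on $Z_v$ it takes values in $\bG_{S_v}$. The cosets attached to the vertices of the chamber $(z,g)$ all contain $g$. So we obtain a simplicial map
\begin{equation*}
\Psi\colon\Delta\longrightarrow\mathcal{N}\ ,
\end{equation*}
where $\mathcal{N}$ is the full subcomplex of $\mathcal{N}(V)$ on the images of the vertices of $\Delta$. The complex $\mathcal{N}$ is connected, and it is $7$-large by Corollary \ref{cor_large}.

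The vertices $(v,G_{S_v})$ with $v\in L$ span a simplex $\Theta$ of $\mathcal{N}$. The composition $\Psi\circ\iota$ identifies $L$ with a subcomplex of $\Theta$.

\begin{lemma}\label{lemma_visible}
Let $w$ be a vertex of $\mathcal{N}$ outside $\Theta$. The vertices of $\Theta$ adjacent to $w$ form a face of $L$, possibly empty.
\end{lemma}

\begin{proof}
Suppose that these vertices form a set $\tau$ that is not a face. No chamber of $L$ contains $\tau$, so $\bigcap_{v\in\tau}S_v=\emptyset$ and $\bigcap_{v\in\tau}G_{S_v}=1$. Since $\mathcal{N}$ is flag, $\tau\cup\{w\}$ is a simplex. Hence the coset of $w$ contains $1$. As $w\notin\Theta$, it follows that $w=(a,G_{S_a})$ for a color $a$. So there is $(z,g)\in O$ such that $g\in G_{S_a}$ and $z$ lies in no $Z_v$ of color $a$.

Let $\epsilon_{ab}\colon G\to\F_q$ send $\exp X$ to the sum over all $\sigma$ of the coefficients of $X_{(a,b,\sigma)}$ in $X$. This is a homomorphism. We have $\epsilon_{ab}\circ t_a=\sum_\sigma\beta_\sigma h_{ab}=h_{ab}$, and $\epsilon_{ab}\circ t_i=0$ for $i\neq a$. Since $h_{ab}$ is invariant under $\alpha_i$ for $i\neq a$, the function $\epsilon_{ab}(g)-h_{ab}(z)$ is invariant under all $u_i$. It vanishes at $(z_\sigma,1)$, and therefore on $O$.

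For our point, $g\in G_{S_a}$ gives $h_{ab}(z)=\epsilon_{ab}(g)=0$ for all $b$. So $z$ lies in some $Z_v$ of color $a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_murphy}]
By Theorem \ref{thm_realization} it suffices to show that $L$ is a retract of a connected covering of $\Delta$. Let $\widetilde{\mathcal{N}}$ be the universal cover of $\mathcal{N}$. Fix a lift $\widetilde{\Theta}$ of $\Theta$, and regard $L$ as a subcomplex of $\widetilde{\Theta}$. Together with $\iota$, this defines a map from $L$ to the covering $\Delta\times_{\mathcal{N}}\widetilde{\mathcal{N}}$ of $\Delta$. Let $\Delta'$ be the component containing its image, and let $\widetilde{\Psi}\colon\Delta'\to\widetilde{\mathcal{N}}$ be the projection.

Let $B_r$ be the full subcomplex of $\widetilde{\mathcal{N}}$ on the vertices of distance at most $r$ from $\widetilde{\Theta}$. For a simplex $\tau$ of $B_{r+1}$ put $\varpi_r(\tau)=\tau\cap B_r$ if this is non-empty. Otherwise let $\varpi_r(\tau)$ be the simplex given by Theorem \ref{thm_JS} (ii). If $\tau\subseteq\tau'$, then $\varpi_r(\tau)\subseteq\varpi_r(\tau')$ when $\tau$ meets $B_r$, and $\varpi_r(\tau)\supseteq\varpi_r(\tau')$ when it does not. So $\varpi_r$ defines a simplicial retraction $B_{r+1}\to B_r$ of barycentric subdivisions, as in \cite{JS}. These maps compose to a retraction $\varpi\colon\widetilde{\mathcal{N}}\to\widetilde{\Theta}$.

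We claim that $\varpi(\tau)$ is a face of $L$ for every simplex $\tau$ in the image of $\widetilde{\Psi}$. If $\tau$ meets $\widetilde{\Theta}$, then $\varpi(\tau)=\tau\cap\widetilde{\Theta}$. The simplex $\tau$ comes from one point $(z,g)\in O$, and $z\in Z_v$ for all $v\in\tau\cap\widetilde{\Theta}$. So the claim follows from \eqref{eq_face}.

If $\tau$ does not meet $\widetilde{\Theta}$, then its image in $B_1$ does not meet $\widetilde{\Theta}$ either. So all vertices of $\varpi(\tau)$ are adjacent to some vertex $\widetilde{w}\notin\widetilde{\Theta}$. The image of $\widetilde{w}$ in $\mathcal{N}$ lies outside $\Theta$, because an edge of $\Theta$ lifted at a vertex of $\widetilde{\Theta}$ stays in $\widetilde{\Theta}$. The claim now follows from Lemma \ref{lemma_visible}.

Thus $\varpi\circ\widetilde{\Psi}$ maps $\Delta'$ to $L$, and the composition $L\to\Delta'\to L$ is the identity.
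\end{proof}

\subsection{Cone complexes}

\begin{proof}[Proof of Corollary \ref{cor_cone}]
Take $n=2$ in the construction above. The surface $X_\Lambda$ is defined over $k(t)$ and is geometrically connected. It has a smooth projective birational model $\overline{X}$ over the function field of a smooth curve $B$ that is finite over the $t$-line. Let $b\in B$ lie over $t=0$, and let $K=k((\tau))$ be the completion at $b$, with $\tau\in k(B)$. By Proposition \ref{prop_nerve}, Lemma \ref{lemma_monodromy}, and Lemma \ref{lemma_bir} we have $\overline{X}_K^{an}\simeq\Delta$.

Shrink $B$ so that $\tau$ is regular and vanishes only at $b$. By \cite{CP} the surface $\overline{X}$ is the generic fiber of a projective morphism $\calX\to B$ such that $\calX$ is smooth over $k$ and the fiber over $b$ has simple normal crossing support. This divisor makes $\calX$ logarithmically smooth, and $\tau\colon\calX\to\A^1$ is a logarithmic morphism.

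The space $\overline{X}_K^{an}$ is the level set of $|\tau|$ in Thuillier's space $\calX^\beth$ at the value that $|\tau|$ takes in $K$. By \cite[Theorems 1.1 and 1.2]{Uli} the function $|\tau|$ factors through the tropicalization map, and this map is Thuillier's retraction. His deformation \cite[Section 3]{Thu} preserves the fibers of that retraction. Hence $\overline{X}_K^{an}$ deformation retracts onto a level set in $\Sigma_\calX$, which is homeomorphic to the link of $\Sigma_\calX$. The link is therefore homotopy equivalent to $\Delta$.
\end{proof}

\begin{thebibliography}{ABJ$^+$09}

\bibitem[ABJ$^+$09]{ABJLMS} G. Arzhantseva, M. R. Bridson, T. Januszkiewicz, I. J. Leary, A. Minasyan, and J. \'Swi\k{a}tkowski, \emph{Infinite groups with fixed point properties}, Geom. Topol. \textbf{13} (2009).

\bibitem[Ber90]{Ber90} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr., vol. 33, Amer. Math. Soc., 1990.

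\bibitem[Ber99]{Ber99} V. G. Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. \textbf{137} (1999).

\bibitem[Car15]{Car} D. Cartwright, \emph{Excluded homeomorphism types for dual complexes of surfaces}, arXiv:1506.04712.

\bibitem[CCKW22]{CCKW} P.-E. Caprace, M. Conder, M. Kaluba, and S. Witzel, \emph{Hyperbolic generalized triangle groups, property (T) and finite simple quotients}, J. Lond. Math. Soc. \textbf{106} (2022).

\bibitem[CP09]{CP} V. Cossart and O. Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra \textbf{320} (2008) and \textbf{321} (2009).

\bibitem[dJ96]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem[DL76]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

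\bibitem[EJ10]{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010).

\bibitem[Hat02]{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HL16]{HL} E. Hrushovski and F. Loeser, \emph{Non-Archimedean tame topology and stably dominated types}, Ann. of Math. Stud., vol. 192, Princeton University Press, 2016.

\bibitem[J\'S06]{JS} T. Januszkiewicz and J. \'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. IH\'ES \textbf{104} (2006).

\bibitem[KK14]{KK} M. Kapovich and J. Koll\'ar, \emph{Fundamental groups of links of isolated singularities}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[KO18]{KO} T. Kaufman and I. Oppenheim, \emph{Construction of new local spectral high dimensional expanders}, Proc. 50th ACM Symposium on Theory of Computing, 2018.

\bibitem[Kol14]{Kol} J. Koll\'ar, \emph{Simple normal crossing varieties with prescribed dual complex}, Algebr. Geom. \textbf{1} (2014).

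\bibitem[Laz54]{Laz} M. Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. \textbf{71} (1954).

\bibitem[LW01]{LW} F. Lazebnik and A. J. Woldar, \emph{General properties of some families of graphs defined by systems of equations}, J. Graph Theory \textbf{38} (2001).

\bibitem[Mum72]{Mum} D. Mumford, \emph{An analytic construction of degenerating curves over complete local rings}, Compositio Math. \textbf{24} (1972).

\bibitem[Mus78]{Mus} G. A. Mustafin, \emph{Nonarchimedean uniformization}, Math. USSR-Sb. \textbf{34} (1978).

\bibitem[Pay15]{Pay} S. Payne, \emph{Topology of nonarchimedean analytic spaces and relations to complex algebraic geometry}, Bull. Amer. Math. Soc. \textbf{52} (2015).

\bibitem[Ser58]{Ser} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958.

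\bibitem[Thu07]{Thu} A. Thuillier, \emph{G\'eom\'etrie toro\"idale et g\'eom\'etrie analytique non archim\'edienne. Application au type d'homotopie de certains sch\'emas formels}, Manuscripta Math. \textbf{123} (2007).

\bibitem[Uli17]{Uli} M. Ulirsch, \emph{Functorial tropicalization of logarithmic schemes: the case of constant coefficients}, Proc. Lond. Math. Soc. \textbf{114} (2017).

\bibitem[Vak06]{Vak} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006).

\end{thebibliography}

\end{document}
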